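\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\SNT}{\mathrm{SNT}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[The classification problem for finite loop spaces]{The complexity of the classification problem\\ for finite loop spaces}
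\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rector classified the loop structures on $S^3$ by a sequence of signs. We determine the connected finite loop spaces for which a classification by concrete invariants exists. More precisely, we read off from the degrees whether equivalence of loop structures is smooth, hyperfinite, treeable or none of these, and we show that the classification problem becomes strictly harder with the rank. For arbitrary simply connected spaces of finite type we prove that homotopy equivalence is not Borel, and yet does not lie above the universal countable Borel equivalence relation.
\end{abstract}

\maketitle

\tableofcontents

A \textit{connected finite loop space} is a space $X \simeq \Omega Y$ with finitely generated integral homology, where $Y$ is simply connected. We call $Y$ a \textit{loop structure} on $X$, and two loop structures are equivalent if they are homotopy equivalent. The algebra $H^*(Y;\Q)$ is polynomial on generators of dimensions $2d_1 \leq \ldots \leq 2d_r$. The $d_i$ are the \textit{degrees} of $X$, and $r$ is its \textit{rank}. We always assume $r \geq 1$.

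The classification of these objects is one of the old problems of homotopy theory. In rank one it has a concrete answer: a loop structure on $S^3$ is determined by one sign for each prime, by Rector \cite{Rec71} and Dwyer, Miller and Wilkerson \cite{DMW87}. In higher rank the $p$-completions are classified by root data \cite{AGMV08, AG09}, and the finite loop spaces with given $p$-completions are parametrized by a set of adelic double cosets, which is uncountable except for tori \cite[Theorem 3.2]{Gro10}. This leaves open whether Rector's answer extends, that is, whether the double cosets can be told apart by concrete invariants. The purpose of this paper is to settle this problem.

A negative answer needs a precise meaning for the word \textit{concrete}, and we use the standard one from descriptive set theory. Spaces of finite type are coded by the points of a standard Borel space. A classification problem is \textit{smooth} if it has a complete invariant which is a Borel function with real values; a sequence of signs, or of finite algebraic objects, is such an invariant. The next two levels of complexity are the \textit{essentially hyperfinite} and the \textit{essentially treeable} problems. The definitions are recalled in Section \ref{Background}.

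Write $E_X$ for equivalence of loop structures on $X$, and $m_d$ for the number of degrees equal to $d$. We say that the degrees are \textit{reduced} if none of them is a sum of two or more degrees, repetitions allowed.

\begin{Th}\label{thmA}
Let $X$ be a connected finite loop space which is not a torus, so that $d_r \geq 2$. Then $E_X$ is Borel and essentially countable. Moreover,
\begin{enumerate}[(i)]
\item $E_X$ is smooth if and only if the degrees are distinct and reduced;
\item $E_X$ is essentially hyperfinite if and only if the degrees are distinct; and
\item $E_X$ is essentially treeable if and only if either the degrees are distinct, or they are reduced, only one of them is repeated, and that one occurs twice.
\end{enumerate}
\end{Th}

Thus, among the non-abelian compact connected Lie groups, invariants like Rector's exist only for the groups locally isomorphic to $SU(2)$ or $SU(3)$. The problem is not essentially hyperfinite for $S^3 \times S^3$, and not essentially treeable for $\mathrm{Spin}(8)$.

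The closest earlier result is due to McGibbon and M{\o}ller \cite{MM92}. Let $\SNT(Y)$ be the class of spaces with the same $n$-type as $Y$ for all $n$. They proved that $\SNT(BG)$ contains uncountably many homotopy types unless the compact connected Lie group $G$ is a torus or is locally isomorphic to $SU(2)$ or $SU(3)$. This is the list arising from (i), and our lower bounds are all obtained inside $\SNT(Y)$. As far as we know, earlier work determines the cardinality of these sets but not their complexity.

Beyond treeability the complexity keeps growing, and it remembers the multiplicities of the degrees. Set $\sss(X) = \bigoplus_{m_d \geq 3} \mathfrak{sl}_{m_d}(\C)$.

\begin{Th}\label{thmB}
Let $X$ be as in Theorem \ref{thmA}, and let $\CC$ be a Borel class of classifying spaces of connected finite loop spaces with finite fundamental group. If $E_X$ is Borel reducible to homotopy equivalence on $\CC$, then the Lie algebra $\sss(X)$ embeds in $\sss(\Omega Y')$ for some $Y' \in \CC$.
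\end{Th}

In particular, classifying the connected finite loop spaces with finite fundamental group and rank at most $r$ becomes strictly harder at each step from $r$ to $r+1$.

Our last result places all of this within the homotopy classification of spaces of finite type. There the relation is no longer Borel, but there is still a restriction on what it can encode. Let $F$ be the free group of rank $2$. The orbit relation of the shift action of $F$ on $\{0,1\}^F$ is universal among countable Borel equivalence relations \cite{DJK94}.

\begin{Th}\label{thmC}
Let $\YY$ be the space of simply connected spaces of finite type.
\begin{enumerate}[(i)]
\item Homotopy equivalence is a complete analytic subset of $\YY \times \YY$. In particular it is not Borel, even among pairs with the same $n$-type for all $n$.
\item Let $x \mapsto Y_x$ be a Borel map from $\{0,1\}^F$ to $\YY$ such that $Y_{\gamma x} \simeq Y_x$ for all $\gamma \in F$ and all $x$. Then almost all of the $Y_x$, for the uniform product measure, have the same homotopy type.
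\end{enumerate}
\end{Th}

By (ii), the universal countable Borel equivalence relation is not Borel reducible to homotopy equivalence on $\YY$, nor therefore to equivalence of finite loop spaces.

The proofs of Theorems \ref{thmA} and \ref{thmB} combine two facts. A Postnikov section of $Y$ has many self-equivalences, since they form an arithmetic group. The space $Y$ itself has few, since they must normalize a Weyl group. Together these give an essentially free profinite action of an arithmetic group whose points are loop structures. The use of arithmetic groups to study $\SNT$ comes from \cite{Wil76b, MM92}. The use of cocycle superrigidity to rule out Borel reductions is due to Adams and Kechris \cite{AK00}, and our treatment of stabilizers follows Thomas \cite{Tho03}. The Borel complexity of homotopy classes of \textit{maps} was studied by Bergfalk, Lupini and Panagiotopoulos \cite{BLP}.

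Section \ref{Background} collects the results that we quote. Section \ref{Marked} translates the classification problem into group actions, and the next three sections prove the three theorems in order. Section \ref{Remarks} discusses the scope of the results. An appendix contains a lemma on the Bernoulli shift which is needed for Theorem \ref{thmC}.


\section{Background on Borel equivalence relations and spaces of finite type}\label{Background}

Our references for descriptive set theory are \cite{Kec95} and \cite{JKL02}.

\begin{defi}
Let $E$ and $E'$ be equivalence relations on standard Borel spaces. We say that $E$ is \textit{Borel reducible} to $E'$ if there is a Borel map $f$ such that $x \mathrel{E} y$ if and only if $f(x) \mathrel{E'} f(y)$. The relation $E$ is \textit{smooth} if it is Borel reducible to equality of real numbers. A Borel equivalence relation is
\begin{itemize}
\item \textit{countable} if its classes are countable;
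\item \textit{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes; and
\item \textit{treeable} if it is countable and its classes are the components of an acyclic Borel graph.
\end{itemize}
A relation has one of these three properties \textit{essentially} if it is Borel reducible to a relation which has it.
\end{defi}

\begin{prop}[{\cite[\S\S 1 and 3]{JKL02}}]\label{closure}
For countable Borel equivalence relations, smooth implies hyperfinite and hyperfinite implies treeable. Each of the three properties is preserved by countable disjoint unions, and passes to Borel subrelations and down Borel reductions. The orbit relation of a Borel action of a countable group $\Gamma$ is
\begin{enumerate}[(i)]
\item smooth if $\Gamma$ is finite;
\item hyperfinite if $\Gamma$ is finitely generated and virtually nilpotent; and
\item treeable if $\Gamma$ is virtually free and the action is free.
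\end{enumerate}
\end{prop}

\begin{prop}\label{obstruct}
Let a countable group $\Gamma$ act essentially freely on a standard probability space, preserving the measure. On every conull invariant Borel set, the orbit relation is
\begin{enumerate}[(i)]
\item not smooth if $\Gamma$ is infinite;
\item not hyperfinite if $\Gamma$ is not amenable; and
\item not treeable if $\Gamma$ is not amenable and has an infinite amenable normal subgroup.
\end{enumerate}
\end{prop}

For the first two parts see \cite[\S 1]{JKL02}. In the third, $\Gamma$ has vanishing first $\ell^2$-Betti number \cite{CG86}, and by Gaboriau \cite{Gab02} a treeable relation with this property is hyperfinite almost everywhere.

\begin{thm}[{Ioana \cite[Theorem B]{Ioa11}}]\label{ioana}
Let $\Delta$ be an infinite countable group with property (T). Let $\Omega = \varprojlim \Omega_n$ be an inverse limit of finite transitive $\Delta$-sets, with its invariant probability measure, and assume that the action is essentially free. Then every measurable cocycle from $\Delta \times \Omega$ to a countable group is cohomologous to one that factors through some $\Delta \times \Omega_n$.
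\end{thm}

\begin{thm}[{Bass, Milnor and Serre \cite[\S 16]{BMS67}}]\label{bms}
Let $m \geq 3$. A homomorphism from a finite index subgroup of $SL_m(\Z)$ to $GL_k(\Q)$ agrees, on a subgroup of finite index, with a homomorphism of algebraic groups $SL_m \to GL_k$.
\end{thm}

We now describe the coding of spaces. The Kan complexes whose simplices are labelled by natural numbers form a standard Borel space, on which homotopy equivalence is an analytic relation. Let $\YY$ be the set of those which are simply connected with finitely generated homotopy groups. We write $P_nY$ for the $n$-th Postnikov section of $Y$.

Each $Y \in \YY$ receives, for every $n$, an $(n+1)$-connected map from a finite simplicial set, and such a map determines $P_nY$. There are countably many maps from finite simplicial sets to $Y$, and being $(n+1)$-connected is a condition that quantifies only over countable sets. So $\YY$ is Borel, and we can choose such a map in a Borel way, by taking the first one in an enumeration. It follows that there are countably many homotopy types $P_nY$, that each set $[P_nY,P_nY']$ is countable, and that all these data are Borel functions of $Y$ and $Y'$. We use this without further comment.

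\begin{prop}\label{homotopy}
Let $Y, Y' \in \YY$.
\begin{enumerate}[(i)]
\item A sequence of equivalences $P_nY \to P_nY'$ which are compatible up to homotopy is induced by an equivalence $Y \to Y'$.
\item Rationalization is finite-to-one on $[P_nY,P_nY']$.
\item The self-equivalences of $P_nY$ have as image an arithmetic subgroup of the algebraic group of self-equivalences of $(P_nY)_{\Q}$.
\end{enumerate}
\end{prop}

Part (i) holds because $Y'$ is the homotopy limit of its Postnikov tower. Part (ii) is in \cite[\S II.5]{HMR75}, and part (iii) is the theorem of Sullivan \cite[Theorem 10.3]{Sul77} and Wilkerson \cite{Wil76a}.

\begin{thm}[{Dwyer and Wilkerson \cite[\S\S 8 and 9]{DW94}}]\label{dw}
Let $Y$ be the classifying space of a connected finite loop space, and let $p$ be a prime. There are a $p$-compact torus $T$ and a map $i \colon BT \to Y^{\wedge}_p$ with the following properties.
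\begin{enumerate}[(i)]
\item The map $i$ identifies $H^*(Y;\Q) \otimes \Q_p$ with $\Sym(V)^W$, where $V = H^2(BT;\Z_p) \otimes \Q$ and $W \leq GL(V)$ is a finite reflection group.
\item Every map $BT \to Y^{\wedge}_p$ factors through $i$ up to homotopy.
\end{enumerate}
\end{thm}

Finally, a connected finite loop space $X$ is homotopy equivalent to a finite complex \cite{BKNP04}. If $\Omega Y$ has the same $n$-type as $X$ for all $n$, then it has the same homology groups, and for large $n$ an equivalence of $n$-types lifts to a homology equivalence $X \to \Omega Y$. Both spaces are simple, so $X \simeq \Omega Y$. Hence the loop structures on $X$ form a Borel subset of $\YY$, which contains $\SNT(Y)$ whenever it contains $Y$.


\section{Marked $n$-types and arithmetic groups}\label{Marked}

Fix a list of degrees $\dd = (d_1 \leq \ldots \leq d_r)$ and set $N = 2d_r$. Let $\LL_{\dd} \subseteq \YY$ be the Borel set of classifying spaces of connected finite loop spaces with these degrees. Let $R = \Q[y_1, \ldots, y_r]$ with $|y_i| = 2d_i$, and write $R^k$ for its part of dimension $k$.

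The graded automorphisms of $R$ form a linear algebraic group $A$ over $\Q$, which acts faithfully on $R^{\leq N}$. We have
$$
A = U \rtimes \prod_d GL_{m_d},
$$
where $U$ is the unipotent group of automorphisms inducing the identity on indecomposables. Note that $U$ is trivial if and only if the degrees are reduced. Let $\Gamma$ be the group of graded automorphisms of $\Z[y_1, \ldots, y_r]$ which are the identity modulo $3$. It is a torsion-free arithmetic subgroup of $A(\Q)$, and
\begin{equation}\label{Gamma}
\Gamma = (\Gamma \cap U) \rtimes \prod_d \Gamma_{m_d}(3),
\end{equation}
where $\Gamma_m(3) \leq SL_m(\Z)$ is the principal congruence subgroup of level $3$.

\begin{defi}
A \textit{marking} of $Y \in \LL_{\dd}$ is an isomorphism of graded algebras $\theta \colon R \to H^*(Y;\Q)$. For $n \geq N$ the map $Y \to P_nY$ is a rational equivalence, so $\theta$ also marks $P_nY$. The \textit{marked $n$-type} $\tau_n(Y,\theta)$ is the class of $(P_nY,\theta)$ under equivalences that preserve markings.
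\end{defi}

The marked $n$-types form a countable set $\TT_n$, on which $A(\Q)$ acts by $g \cdot \theta = \theta \circ g^{-1}$. Let $Z_{\dd} \subseteq \prod_{n \geq N} \TT_n$ be the set of sequences $\tau(Y,\theta) = (\tau_n(Y,\theta))_n$. Any sequence which is compatible under truncation is realized by the homotopy limit of a tower of representatives. It lies in $Z_{\dd}$ exactly when that limit has finitely generated loop space homology. Thus $Z_{\dd}$ is a Borel set.

\begin{lmm}\label{konig}
If $\tau(Y,\theta) = \tau(Y',\theta')$, then there is an equivalence $Y \to Y'$ which preserves the markings.
\end{lmm}

\begin{proof}
The rationalization of $P_nY'$ is $\prod_i K(\Q,2d_i)$, so all marked equivalences $P_nY \to P_nY'$ have the same rationalization. By Proposition \ref{homotopy} (ii) their homotopy classes form a finite set, which is non-empty by hypothesis. An inverse limit of non-empty finite sets is non-empty, and Proposition \ref{homotopy} (i) applies.
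\end{proof}

Consequently $Y \simeq Y'$ if and only if $\tau(Y,\theta)$ and $\tau(Y',\theta')$ lie in the same $A(\Q)$-orbit. Also, the stabilizer $S(z) \leq A(\Q)$ of $z = \tau(Y,\theta)$ is the group of automorphisms of $H^*(Y;\Q)$ induced by self-equivalences of $Y$, transported to $R$ by $\theta$.

The image of $H^{\leq N}(Y;\Z)$ corresponds under $\theta$ to a lattice in $R^{\leq N}$, which depends only on $z$. For a lattice $L$, let $Z_L \subseteq Z_{\dd}$ be the set of points with lattice $L$, and let $\Gamma_L$ be the stabilizer of $L$ in $A(\Q)$. This group is commensurable with $\Gamma$.

\begin{prop}\label{upper}
Homotopy equivalence on $\LL_{\dd}$ is Borel reducible to a countable disjoint union of orbit relations of actions $\Gamma_L \curvearrowright Z_L$. In particular it is Borel and essentially countable.
\end{prop}

\begin{proof}
There are countably many lattices. Choose one from each $A(\Q)$-orbit, and choose in a Borel way a marking $\theta_Y$ of each $Y$ whose lattice is one of these. An element of $A(\Q)$ which carries a point of $Z_L$ to another one belongs to $\Gamma_L$. So $Y \mapsto \tau(Y,\theta_Y)$ is a reduction.
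\end{proof}

Next we bound the stabilizers. Let $S_0(z)$ be the subgroup of $S(z)$ which acts trivially on $R^2$. If $d_1 \geq 2$, that is, if $\pi_1(\Omega Y)$ is finite, then $S_0(z) = S(z)$.

\begin{lmm}\label{rigid}
For each $z \in Z_{\dd}$, the group $S_0(z)$ is finitely generated and virtually abelian, and it contains no nontrivial unipotent element. In particular $S(z) \cap U = \{1\}$.
\end{lmm}

\begin{proof}
Let $z = \tau(Y,\theta)$, fix a prime $p$, and use the notation of Theorem \ref{dw}, with scalars extended to $\overline{\Q}_p$. If $f$ is a self-equivalence of $Y$, then $f^{\wedge}_p \circ i \simeq i \circ \varphi$ for some self-map $\varphi$ of $BT$. So the automorphism $f^*$ of $\Sym(V)^W$ is the restriction of the map induced by a linear endomorphism $g$ of $V$. The image of the latter map has transcendence degree $\dim V$, hence $g$ is invertible. Since $W$ is the Galois group of $\Sym(V)$ over its invariants, $g$ normalizes $W$.

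The reflection group $W$ is a product of irreducible ones, and accordingly
$$
V = V^W \oplus V_1 \oplus \ldots \oplus V_s,
$$
where the $V_j$ are nontrivial, irreducible and pairwise non-isomorphic. The centralizer of $W$ has finite index in its normalizer, and acts by a scalar on each $V_j$. Also $V^W = R^2 \otimes \overline{\Q}_p$. It follows that a finite index subgroup of $S_0(z)$ is induced by elements which are the identity on $V^W$ and scalars on each $V_j$. These elements are simultaneously diagonalizable on $\Sym(V)^W$.

Thus $S_0(z)$ is virtually abelian, and each of its elements has a diagonalizable power, which excludes nontrivial unipotent elements. It preserves a lattice in $R^{\leq N}$, and abelian subgroups of $GL_k(\Z)$ are finitely generated. Finally, $U$ acts trivially on $R^2$.
\end{proof}

For the rest of this section assume that $d_r \geq 2$, and fix $Y \in \LL_{\dd}$ and a marking $\theta$. By Proposition \ref{homotopy} (iii) the stabilizer of $\tau_n(Y,\theta)$ in $A(\Q)$ is arithmetic. So the orbit $\Omega_n = \Gamma \cdot \tau_n(Y,\theta)$ is finite. Set
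$$
\Omega = \varprojlim \Omega_n,
$$
and let $\mu$ be the limit of the uniform measures, which is a $\Gamma$-invariant probability measure. Every point of $\Omega$ is realized by a marked space in $\SNT(Y)$, and in particular $\Omega \subseteq Z_{\dd}$.

The pairs $(\omega,Y')$ with $\tau(Y',\theta_{Y'}) \in A(\Q)\omega$ form a Borel set. By the Jankov--von Neumann theorem \cite[18.1]{Kec95} there is therefore a universally measurable map $\omega \mapsto Y_{\omega}$ from $\Omega$ to $\SNT(Y)$ such that
\begin{equation}\label{section}
Y_{\omega} \simeq Y_{\omega'} \quad \Longleftrightarrow \quad \omega' \in A(\Q)\omega.
\end{equation}

\begin{prop}\label{free}
The action of $\Gamma$ on $(\Omega,\mu)$ is essentially free.
\end{prop}

\begin{proof}
We first dispose of the action on $R^2$, so that Lemma \ref{rigid} can be applied.

\begin{itemize}
\item[\textbf{Step 1.}] If $\gamma \in \Gamma$ acts nontrivially on $R^2$, then its fixed set is null.
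\end{itemize}

Set $d = d_r$, and let $Q$ be the space of indecomposables of dimension $N$. Consider the automorphisms $u$ of $R$ which fix $R^{<N}$ pointwise and such that $u - 1$ maps $R^N$ into $\Sym^d(R^2)$. They form an abelian normal subgroup $U_0$ of $A$, contained in $U$, and isomorphic as an $A$-module to $\Hom(Q,\Sym^d(R^2))$.

Suppose that $\gamma$ centralizes $U_0$. Then it acts by a scalar on $\Sym^d(R^2)$. Looking at the powers $t^d$, we see that every nonzero $t \in R^2$ is an eigenvector, so $\gamma$ is a scalar on $R^2$. This scalar is $\pm 1$ and is congruent to $1$ modulo $3$, contrary to the hypothesis.

Hence $\gamma$ acts nontrivially on the lattice $\Gamma \cap U_0$, and it has infinitely many conjugates $u\gamma u^{-1}$ with $u$ in this lattice. The quotient of two distinct such conjugates is a nontrivial element of $U$, and fixes no point by Lemma \ref{rigid}. So their fixed sets are pairwise disjoint. As they all have the same measure, they are null.

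\begin{itemize}
\item[\textbf{Step 2.}] Almost every stabilizer is trivial.
\end{itemize}

By Step 1 and Lemma \ref{rigid}, the stabilizer in $\Gamma$ of almost every point is finitely generated and virtually abelian, and meets $U$ trivially. There are countably many such subgroups. So it is enough to show that $\Lambda = \{1\}$ whenever $\Lambda$ is one of them and the points with stabilizer $\Lambda$ have positive measure.

Since $\mu$ is finite and invariant, $\Lambda$ has finitely many conjugates in $\Gamma$. By (\ref{Gamma}), $\Lambda$ embeds in $\prod_d SL_{m_d}(\Z)$, and its image is normalized by a subgroup of finite index. That subgroup is Zariski dense in $\prod_d SL_{m_d}$. Thus the identity component of the Zariski closure of the image is a connected abelian normal subgroup of $\prod_d SL_{m_d}$, and must be trivial. So $\Lambda$ is finite, and hence trivial because $\Gamma$ is torsion-free.
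\end{proof}


\section{The proof of Theorem \ref{thmA}}

We prove a more general statement. Theorem \ref{thmA} is the case in which $\CC$ is the set of loop structures on $X$.

\begin{thm}\label{general}
Let $Y \in \LL_{\dd}$ with $d_r \geq 2$, and let $\CC$ be a Borel set such that $\SNT(Y) \subseteq \CC \subseteq \LL_{\dd}$. Then the conclusions of Theorem \ref{thmA} hold for homotopy equivalence on $\CC$.
\end{thm}

\begin{proof}
The relation is Borel and essentially countable by Proposition \ref{upper}.

\begin{itemize}
\item[\textbf{Step 1.}] The conditions on the degrees are sufficient.
\end{itemize}

By Proposition \ref{upper} it is enough to treat each action $\Gamma_L \curvearrowright Z_L$, and we recall that $\Gamma_L$ is commensurable with $\Gamma$. If the degrees are distinct, then (\ref{Gamma}) gives $\Gamma = \Gamma \cap U$. This group is finitely generated and nilpotent, and it is trivial if the degrees are also reduced. Proposition \ref{closure} then gives hyperfiniteness and smoothness respectively.

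Suppose that the degrees are reduced and that only one is repeated, with multiplicity $2$. Then $\Gamma \cong \Gamma_2(3)$, so $\Gamma_L$ is finitely generated and virtually free. Also $d_1 \geq 2$, since otherwise $d_r$ would be a sum of ones. By Lemma \ref{rigid} all stabilizers are virtually abelian, hence finite or virtually infinite cyclic, and there are countably many of them.

Choose a representative $\Lambda$ of each conjugacy class of stabilizers, and let $M$ be its normalizer in $\Gamma_L$. Every point can be moved, in a Borel way, to a point whose stabilizer is one of the representatives. On the set of points with stabilizer $\Lambda$, the relation is induced by a free action of $M/\Lambda$. This group is virtually free if $\Lambda$ is finite, and it is finite otherwise. So the relation is treeable by Proposition \ref{closure}.

\begin{itemize}
\item[\textbf{Step 2.}] The conditions on the degrees are necessary.
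\end{itemize}

Suppose that homotopy equivalence on $\CC$ is Borel reducible to a countable Borel equivalence relation which is smooth, hyperfinite or treeable. The map $\omega \mapsto Y_{\omega}$ is Borel on a conull $\Gamma$-invariant Borel set $\Omega' \subseteq \Omega$. By (\ref{section}) and Proposition \ref{closure}, the restriction to $\Omega'$ of the orbit relation of $A(\Q)$ has the same property. Hence so does the orbit relation of every subgroup of $\Gamma$. These subgroups act essentially freely by Proposition \ref{free}, and we can apply Proposition \ref{obstruct}.

If the condition in (i) fails, then $\Gamma$ is infinite. If the condition in (ii) fails, then $\Gamma$ contains $\Gamma_2(3)$ and is not amenable. If the condition in (iii) fails, then some degree is repeated, and one of the following occurs.
\begin{enumerate}[(a)]
\item The degrees are not reduced. Then $\Gamma \cap U$ is an infinite nilpotent normal subgroup of $\Gamma$.
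\item Two different degrees are repeated. Then $\Gamma$ contains $\Gamma_2(3) \times \Z$.
\item Some $m_d$ is at least $3$. Then $\Gamma$ contains $(3\Z)^2 \rtimes \Gamma_2(3)$.
\end{enumerate}
In each case $\Gamma$ contains a non-amenable subgroup with an infinite amenable normal subgroup, which rules out treeability.
\end{proof}

\begin{expl}
Let $G$ be a non-abelian compact connected Lie group. Each simple factor contributes the degree $2$ exactly once, and each central circle contributes the degree $1$. Every simple type other than $A_1$ and $A_2$ has an even degree greater than $2$, and the only simple types with a repeated degree are the $D_{2k}$, $k \geq 2$. Hence:
\begin{enumerate}[(a)]
\item $E_G$ is smooth exactly when $G$ is locally isomorphic to $SU(2)$ or $SU(3)$;
\item $E_G$ is essentially hyperfinite exactly when $G$ has only one simple factor, this factor is not of type $D_{2k}$, and the center has dimension at most $1$;
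\item $E_G$ is essentially treeable, but not essentially hyperfinite, exactly when $G$ is locally isomorphic to $SU(2) \times SU(2)$ or $SU(2) \times SU(3)$.
\end{enumerate}
For instance, when $G = SU(4)$ the group $\Gamma$ is infinite cyclic, generated by $c_4 \mapsto c_4 + 3c_2^2$. The relation $E_G$ is then essentially hyperfinite and not smooth.
\end{expl}


\section{The proof of Theorem \ref{thmB}}

Let $Y$ be a loop structure on $X$, and keep the notation of Section \ref{Marked}. Set
$$
\Delta = \prod_{m_d \geq 3} \Gamma_{m_d}(3) \leq \Gamma.
$$
We may assume that $\Delta$ is nontrivial. It is torsion-free and has property (T).

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $E_X$ is Borel reducible to homotopy equivalence on $\CC$.

\begin{itemize}
\item[\textbf{Step 1.}] Construction of a cocycle.
\end{itemize}

For $\omega = (\omega_n) \in \Omega$, the set $\varprojlim \Delta\omega_n$ carries a unique $\Delta$-invariant probability measure, which is ergodic. The average of these measures over $\omega$ is $\mu$, as one checks on each $\Omega_n$. By Proposition \ref{free} we can therefore choose $\omega$ so that $\Delta$ acts essentially freely on $\Omega^* = \varprojlim \Delta\omega_n$. From now on we discard invariant null subsets of $\Omega^*$ as needed.

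Compose the map of (\ref{section}), the given reduction, and the reductions of Proposition \ref{upper} for the countably many lists of degrees occurring in $\CC$. By ergodicity the composite takes values in a single set $Z_L$. This set belongs to the list of degrees $\dd'$ of some $Y' \in \CC$, and we write $A'$ for the corresponding algebraic group. We obtain a Borel map $f \colon \Omega^* \to Z_L$ which sends $\Delta$-orbits into $\Gamma_L$-orbits. By (\ref{section}), the preimage of each $\Gamma_L$-orbit is countable.

Since $\pi_1(\Omega Y')$ is finite, Lemma \ref{rigid} shows that the stabilizers of points of $Z_L$ are finitely generated and virtually abelian. There are countably many such subgroups of $\Gamma_L$. By ergodicity, the conjugacy class of the stabilizer of $f(\omega)$ is constant. After moving each $f(\omega)$ within its orbit, we may assume that the stabilizer is a fixed subgroup $\Lambda$. Let $M$ be its normalizer in $\Gamma_L$. The equation
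$$
f(\delta\omega) = c(\delta,\omega) \cdot f(\omega)
$$
then defines a Borel cocycle $c \colon \Delta \times \Omega^* \to M/\Lambda$.

\begin{itemize}
\item[\textbf{Step 2.}] A finite index subgroup of $\Delta$ embeds in $M/\Lambda$.
\end{itemize}

Apply Theorem \ref{ioana}. After another modification of $f$ within $M$-orbits, $c$ factors through one of the finite quotients of $\Omega^*$. Let $\Delta_0$ be the stabilizer of a point of this quotient, and let $\Omega_0$ be the fibre over that point, which has positive measure. There is then a homomorphism $\varphi \colon \Delta_0 \to M/\Lambda$ such that
$$
f(\delta\omega) = \varphi(\delta) \cdot f(\omega) \qquad \mbox{for } \delta \in \Delta_0 \mbox{ and } \omega \in \Omega_0.
$$
The map $f$ has countable fibres and is constant on the orbits of $\ker\varphi$ in $\Omega_0$. So the orbit relation of $\ker\varphi$ is contained in a smooth countable relation, and is itself smooth. By Proposition \ref{obstruct} (i) the kernel is finite, and hence trivial.

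\begin{itemize}
\item[\textbf{Step 3.}] The embedding of Lie algebras.
\end{itemize}

Let $\overline{\Lambda} \leq \overline{M}$ be the Zariski closures of $\Lambda$ and $M$ in $A'$. Both are defined over $\Q$, and $\overline{\Lambda}$ is normal in $\overline{M}$ and virtually abelian. Set $H = \overline{M}/\overline{\Lambda}$, which is a linear algebraic group over $\Q$. Then $\varphi$ induces a homomorphism $\psi \colon \Delta_0 \to H(\Q)$. Its kernel embeds in $(M \cap \overline{\Lambda})/\Lambda$, so it is virtually abelian.

For each $d$ with $m_d \geq 3$, Theorem \ref{bms} gives an algebraic homomorphism $\psi_d$ on $SL_{m_d}$ which agrees with $\psi$ on a finite index subgroup of $\Delta_0 \cap \Gamma_{m_d}(3)$. That subgroup is not virtually abelian, so $\psi_d$ is nontrivial. By Zariski density the $\psi_d$ take values in $H$ and their images commute. Their differentials define a homomorphism from $\sss(X)$ to the complex Lie algebra of $H$. It is nonzero on every simple summand, and hence injective.

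By Levi's theorem this embedding lifts to the Lie algebra of $\overline{M}$, and so $\sss(X)$ embeds in the Lie algebra of $A'$. A semisimple subalgebra meets the nilpotent radical trivially. Thus $\sss(X)$ embeds in $\bigoplus_d \mathfrak{sl}_{m'_d}(\C)$, where the $m'_d$ are the multiplicities of $\dd'$. It projects to zero in the summands with $m'_d \leq 2$, and therefore embeds in $\sss(\Omega Y')$.
\end{proof}

\begin{cor}
Let $E_{\leq r}$ be equivalence of connected finite loop spaces with finite fundamental group and rank at most $r$. For every $r \geq 1$, the relation $E_{\leq r}$ is Borel reducible to $E_{\leq r+1}$, and not conversely.
\end{cor}

\begin{proof}
The inclusion is a reduction. For the converse it is enough to show that $E_X$ is not Borel reducible to $E_{\leq r}$ for $X = (S^3)^{r+1}$. If $r = 1$, then $E_{\leq 1}$ is smooth and $E_X$ is not, by Theorem \ref{general}. If $r \geq 2$, apply Theorem \ref{thmB}: the Lie algebra $\mathfrak{sl}_{r+1}$ does not embed in a sum of algebras $\mathfrak{sl}_m$ with $m \leq r$.
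\end{proof}

\begin{expl}
The relations $E_X$ are not linearly ordered by Borel reducibility. For $(S^3)^5$ and $SU(3)^4$ the Lie algebras are $\mathfrak{sl}_5$ and $\mathfrak{sl}_4 \oplus \mathfrak{sl}_4$, and neither embeds in the other.
\end{expl}


\section{The proof of Theorem \ref{thmC}}

For part (i) we encode trees in systems of congruences, and these in Postnikov invariants. Trees were used by Solecki \cite{Sol95} in a related way, to produce non-Borel orbit relations of the group $\Z^{\N}$.

\begin{proof}[Proof of Theorem \ref{thmC} (i)]
The non-empty trees $T \subseteq \N^{<\N}$ with an infinite branch form a complete analytic set \cite[27.1]{Kec95}. We construct a Borel map $T \mapsto (Y_T,Y_T^0)$ such that the two spaces always have the same $n$-type for all $n$, and are equivalent if and only if $T$ has an infinite branch.

\begin{itemize}
\item[\textbf{Step 1.}] A system of congruences.
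\end{itemize}

Partition the primes into infinite sets $\Pi_{\sigma}$, indexed by $\sigma \in \N^{<\N}$. Choose residues $\xi_p \in \F_p$ with the following property:
\begin{itemize}
\item[($*$)] if $x,y \in \Z$ and $y \equiv \xi_p x \pmod p$ for all $p$ in some $\Pi_{\sigma}$, then $x = 0$.
\end{itemize}
This is possible because we can assign to each pair $(x,y)$ with $x \neq 0$ its own prime in $\Pi_{\sigma}$ not dividing $x$. For $i \in \N$, choose an integer $\eta_{\sigma,i}$ which is congruent to $\xi_p$ modulo $p$ for all $p \in \Pi_{\sigma}$ with $p \leq i$.

Take integer unknowns $y_{\sigma}$ for all $\sigma$ and $x_{\sigma}$ for $\sigma \neq \emptyset$, and set $x_{\emptyset} = 1$. For $\sigma \in T$ and $p \in \Pi_{\sigma}$, impose the congruence
\begin{equation}\label{system}
y_{\sigma} - \xi_p x_{\sigma} \equiv \sum_{i < p, \ \sigma i \in T} (\eta_{\sigma,i} - \xi_p) \, x_{\sigma i} \pmod p.
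\end{equation}
Any finite set of these congruences has a solution. Indeed, set $x_{\sigma} = 0$ for $\sigma \neq \emptyset$, and find the $y_{\sigma}$ by the Chinese remainder theorem.

The whole system has a solution if and only if $T$ has an infinite branch. Given a branch, set $x_{\sigma} = 1$ and $y_{\sigma} = \eta_{\sigma,i}$ whenever $\sigma i$ lies on it, and set the other unknowns equal to zero. For such a $\sigma$, the left side of (\ref{system}) is $\eta_{\sigma,i} - \xi_p$. This equals the right side if $i < p$, and both sides vanish modulo $p$ if $i \geq p$. For the remaining $\sigma$ both sides are zero. Conversely, take any solution. If $\sigma \in T$ and $x_{\sigma} \neq 0$, then ($*$) shows that $x_{\sigma i} \neq 0$ for some $\sigma i \in T$. Starting at $x_{\emptyset} = 1$ we obtain a branch.

\begin{itemize}
\item[\textbf{Step 2.}] The spaces.
\end{itemize}

Index the unknowns by $v$, and write the congruence at $p$ as $\sum_v a_{p,v}z_v + c_p \equiv 0$. All coefficients are zero if $p \in \Pi_{\sigma}$ with $\sigma \notin T$. Choose distinct integers $n_v \geq 2$, and set
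$$
B = K(\Z,2) \times \prod_v K(\Z,2n_v),
$$
with fundamental classes $t$ and $u_v$. Only finitely many unknowns can occur in the congruence at $p$, whatever $T$ is. Choose $N_p \geq p$ larger than the corresponding $n_v$, and define classes in $H^{2N_p}(B;\F_p)$ by
$$
\kappa_p^0 = \sum_v a_{p,v} \, u_v \, t^{N_p - n_v} \qquad \mbox{and} \qquad \kappa_p = \kappa_p^0 + c_p \, t^{N_p}.
$$
Let $Y_T$ and $Y_T^0$ be the homotopy fibres of the maps $B \to \prod_p K(\F_p,2N_p)$ given by $(\kappa_p)$ and $(\kappa_p^0)$ respectively. They are simply connected and of finite type. The standard simplicial Eilenberg--Mac Lane spaces and the Alexander--Whitney product give countable Kan models which are Borel functions of $T$.

For integers $(z_v)$, consider the self-equivalence of $B$ given by $t \mapsto t$ and $u_v \mapsto u_v + z_v t^{n_v}$. It pulls $\kappa_p$ back to $\kappa_p^0$ whenever $(z_v)$ solves the congruence at $p$. So a solution of the system gives $Y_T \simeq Y_T^0$. The $n$-types involve only the finitely many primes with $2N_p - 1 \leq n$, and hence they always agree.

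Conversely, suppose that $Y_T \simeq Y_T^0$. The inclusion of the first factor of $B$ lifts to $Y_T^0$. Thus there is a map $K(\Z,2) \to Y_T$ which is an isomorphism on $\pi_2$. After adjusting a sign, its composite with $Y_T \to B$ sends $t$ to $t$ and $u_v$ to $z_v t^{n_v}$ for some integers $z_v$. It sends each $\kappa_p$ to zero, so $(z_v)$ is a solution.
\end{proof}

Part (ii) is modelled on Hjorth's theorem that the shift relation is not Borel reducible to the orbit relation of an inverse limit of actions on countable sets \cite{Hjo05}. That theorem covers the actions of Section \ref{Marked}. For general spaces of finite type we need a transfinite induction.

Write $D = \{0,1\}^F$ and $F = \langle a,b \rangle$, and let $\nu$ be the uniform product measure. We call a Borel equivalence relation on a conull subset of $D$ \textit{atomic} if countably many of its classes cover a conull set.

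\begin{proof}[Proof of Theorem \ref{thmC} (ii)]
The shift is ergodic. So, on a conull invariant set, $P_mY_x$ is equivalent to a space $Q_m$ which does not depend on $x$, for each $m \geq 2$. Choose equivalences $\phi_m(x) \colon P_mY_x \to Q_m$ in a Borel way. Let $G_m$ be the countable group of homotopy classes of self-equivalences of $Q_m$.

We define when an equivalence $e \colon P_mY_x \to P_mY_{x'}$ has \textit{height at least} $\alpha$, for a countable ordinal $\alpha$. This always holds for $\alpha = 0$. It holds for $\alpha + 1$ if $e$ is induced by an equivalence $P_{m+1}Y_x \to P_{m+1}Y_{x'}$ of height at least $\alpha$. It holds for a limit ordinal if it holds for all smaller ones. By induction the condition is Borel, and it becomes stronger as $\alpha$ grows. Also by induction, it is preserved by composites and inverses, and it is satisfied whenever $e$ is induced by an equivalence $Y_x \to Y_{x'}$.

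For $g \in G_m$, set
$$
E^{\alpha}_{m,g} = \{(x,x') \mid \phi_m(x')^{-1} \, g \, \phi_m(x) \mbox{ has height at least } \alpha\}.
$$
Then $E^{\alpha}_m = E^{\alpha}_{m,1}$ is a Borel equivalence relation.

\begin{itemize}
\item[\textbf{Step 1.}] Every $E^{\alpha}_m$ is atomic.
\end{itemize}

We use induction on $\alpha$, for all $m$ at once. The relation $E^0_m$ has one class. For the successor step, the class
$$
\pi(x) = \phi_m(x) \circ P_m(\phi_{m+1}(x))^{-1} \in [P_mQ_{m+1},Q_m]
$$
takes countably many values. If $\pi(x) = \pi(x')$, then $\phi_{m+1}(x')^{-1}\phi_{m+1}(x)$ induces $\phi_m(x')^{-1}\phi_m(x)$. So $x \mathrel{E^{\alpha}_{m+1}} x'$ and $\pi(x) = \pi(x')$ together imply $x \mathrel{E^{\alpha+1}_m} x'$, and $E^{\alpha+1}_m$ is atomic.

For the limit step, fix $m$. For $s \in \{a,b\}$, let $c_s(x)$ be the first element of $G_m$, in a fixed enumeration, such that
$$
e_{s,x} = \phi_m(sx)^{-1} \, c_s(x) \, \phi_m(x)
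$$
is induced by an equivalence $Y_x \to Y_{sx}$. The function $c = (c_a,c_b)$ is measurable, since analytic sets are measurable. If $c(x) = c(x')$, then
$$
\phi_m(sx')^{-1}\phi_m(sx) = e_{s,x'} \circ \big( \phi_m(x')^{-1}\phi_m(x) \big) \circ e_{s,x}^{-1}.
$$
So in this case, for every $\beta$, we have $x \mathrel{E^{\beta}_m} x'$ if and only if $sx \mathrel{E^{\beta}_m} sx'$. Now apply Lemma \ref{noise} to the relations $E^{\beta}_m$, for an increasing sequence of ordinals $\beta$ with limit $\alpha$.

\begin{itemize}
\item[\textbf{Step 2.}] The heights stabilize.
\end{itemize}

For fixed $m$ and $g$, the measure $(\nu \times \nu)(E^{\alpha}_{m,g})$ is a non-increasing function of the countable ordinal $\alpha$, so it is eventually constant. There are countably many pairs $(m,g)$. Hence there is an $\alpha$ such that, for almost every pair $(x,x')$ and every $m$, each equivalence $P_mY_x \to P_mY_{x'}$ of height at least $\alpha$ has height at least $\alpha + 1$.

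By Step 1 the set $E^{\alpha}_2$ has positive measure. For almost every pair in it, we can lift $\phi_2(x')^{-1}\phi_2(x)$ one level at a time, always to an equivalence of height at least $\alpha$. By Proposition \ref{homotopy} (i) this gives $Y_x \simeq Y_{x'}$. By Fubini's theorem some homotopy type occurs on a set of positive measure, and by ergodicity that set is conull.
\end{proof}


\section{The scope of the results}\label{Remarks}

The $p$-completion of a simply connected space of finite type is determined by its Postnikov sections \cite{Wil76b}. So the spaces in $\LL_{\dd}$ with the same $p$-completions as $Y$ form a Borel set which contains $\SNT(Y)$, and Theorem \ref{general} applies to it. This gives the complexity of each of the double coset spaces in \cite[Theorem 3.2]{Gro10}. We make no claim about the Mislin genus, where one fixes the $p$-localizations, since it need not contain $\SNT(Y)$.

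The hypothesis on fundamental groups in Theorem \ref{thmB} is used only to make the stabilizers in the target virtually abelian. When there is a central torus, a stabilizer can contain a large subgroup of $GL(R^2)$. We do not know whether the theorem remains true in that case.


\appendix

\section{Decreasing sequences of atomic relations on the Bernoulli shift}

We keep the notation $D$, $\nu$ and $F = \langle a,b \rangle$. The proof of the following lemma plays a deformation against a spectral gap, in the manner of Popa \cite{Pop08}.

\begin{lmm}\label{noise}
Let $E_1 \supseteq E_2 \supseteq \ldots$ be atomic equivalence relations on a conull invariant subset of $D$. Suppose that there is a measurable function $c$ with countably many values such that, whenever $c(x) = c(x')$,
$$
x \mathrel{E_k} x' \quad \Longleftrightarrow \quad sx \mathrel{E_k} sx' \qquad \mbox{for all } k \mbox{ and } s \in \{a,b\}.
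$$
Then $E = \bigcap_k E_k$ is atomic.
\end{lmm}

\begin{proof}
For $\varepsilon \in [0,1]$, let $\nu_{\varepsilon}$ be the law of $(x,x')$, where $x$ has law $\nu$ and $x'$ is obtained by resampling each coordinate of $x$ independently with probability $\varepsilon$. For a measurable set $C$, the function $\varepsilon \mapsto \nu_{\varepsilon}(C \times C)$ is continuous and bounded by $\nu(C)$, with equality at $0$. By dominated convergence, $h_k(\varepsilon) = \nu_{\varepsilon}(E_k)$ is continuous, and $h_k(0) = 1$. For the same reason, $q(\varepsilon) = \nu_{\varepsilon}\{c(x) \neq c(x')\}$ tends to $0$ with $\varepsilon$.

The diagonal action of $F$ on $(D \times D,\nu_{\varepsilon})$ is a Bernoulli shift. As $F$ is torsion-free, its representation on the functions of mean zero is a multiple of the regular representation. As $F$ is not amenable, there is $\kappa > 0$, independent of $\varepsilon$ and $k$, such that
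$$
\kappa \, h_k(\varepsilon)(1 - h_k(\varepsilon)) \leq \sum_{s \in \{a,b\}} \nu_{\varepsilon}(E_k \mathbin{\triangle} s^{-1}E_k) \leq 2q(\varepsilon).
$$
Choose $\varepsilon_0 > 0$ such that $2q(\varepsilon) < \kappa/4$ for all $\varepsilon \leq \varepsilon_0$. Then $h_k$ never takes the value $1/2$ on $[0,\varepsilon_0]$. Hence $h_k(\varepsilon_0) > 1/2$ for every $k$.

Set $\rho = 1 - \varepsilon_0$. Bonami's hypercontractive inequality \cite[Chapter 9]{OD14} gives $\nu_{\varepsilon_0}(C \times C) \leq \nu(C)^{2/(1+\rho)}$. Summing over the classes $C$ of $E_k$, we obtain
$$
\tfrac{1}{2} < h_k(\varepsilon_0) \leq \max_C \nu(C)^{(1-\rho)/(1+\rho)}.
$$
So there is $\eta > 0$ such that every $E_k$ has a class of measure at least $\eta$. Each $E_k$ has only finitely many such classes, and by K\"onig's lemma we can choose them to be nested. Their intersection is an $E$-class of positive measure.

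Let $D'$ be the union of the $E$-classes of positive measure. If $C$ is an $E$-class and $s \in \{a,b\}$, the hypothesis on $c$ shows that $sC$ is covered by countably many $E$-classes. Thus $sD' \subseteq D'$ up to a null set. By ergodicity $D'$ is conull.
\end{proof}


\end{document}
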